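\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\title{Explicit barriers for the logarithmic delay of periodic KPP fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamel, Nolen, Roquejoffre and Ryzhik proved that solutions of periodic KPP equations with compactly supported data trail the slowest pulsating front by $\frac{3}{2\lambda^*}\log t+O(1)$. We give a short proof, under the same assumptions, by comparing the solution with two explicit functions. It uses neither heat kernel estimates for periodic operators nor the existence of pulsating fronts.
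\end{abstract}

\section{Introduction}

This paper concerns the large time behavior of the Cauchy problem
\begin{equation}\label{kpp}
u_t=u_{xx}+g(x)f(u),\quad t>0,\ x\in\R,\qquad u(0,\cdot)=u_0 .
\end{equation}
The rate $g\in C^1(\R)$ has period $1$, and $0<g_1\le g\le g_2$. The nonlinearity $f\in C^1[0,1]$ satisfies
\begin{equation}\label{f1}
f(0)=f(1)=0,\quad f'(0)=1,\quad f'(1)<0,\quad 0<f(s)\le s\ \hbox{ for }0<s<1,
\end{equation}
and, for some $M,\alpha>0$ and all small $s\ge0$,
\begin{equation}\label{f2}
f(s)\ge s-Ms^{1+\alpha}.
\end{equation}
Since $f\ge0$, we can enlarge $M$ so that (\ref{f2}) holds on all of $[0,1]$. The datum $u_0$ takes values in $[0,1]$, has compact support, and does not vanish almost everywhere. For $t>0$ the solution is then classical, and $0<u<1$.

\subsubsection*{The homogeneous medium}

For $g\equiv1$, the slowest traveling wave has speed $2$. Bramson \cite{B1,B2} showed by probabilistic methods that $u$ makes its transition from $1$ to $0$ at $x=2t-\frac32\log t+O(1)$. Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR1} gave a PDE proof, which traces the delay to the $t^{-3/2}$ decay of solutions of the heat equation on a half-line with a Dirichlet condition.

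\subsubsection*{The minimal speed and pulsating fronts}

For $\lambda>0$, let $\gamma(\lambda)$ and $\psi(x,\lambda)>0$ be the principal eigenvalue and eigenfunction of
\begin{equation}\label{evp}
\psi_{xx}-2\lambda\psi_x+(\lambda^2+g(x))\psi=\gamma(\lambda)\psi,\qquad
\psi(x+1,\lambda)=\psi(x,\lambda),\qquad\int_0^1\psi\,dx=1 .
\end{equation}
This eigenvalue is algebraically simple, so $\gamma$ and $\psi$ depend smoothly on $\lambda$ \cite{Kato}. Integration over a period gives $\gamma(\lambda)\ge\lambda^2+g_1$. Hence $\gamma(\lambda)/\lambda$ attains a positive minimum $c^*$ at some $\lambda^*>0$, and
\begin{equation}\label{crit}
\gamma(\lambda^*)=c^*\lambda^*,\qquad\gamma'(\lambda^*)=c^* .
\end{equation}

A pulsating front of speed $c>0$ is a solution $0<U<1$ of the equation in (\ref{kpp}), defined on $\R^2$, with $U(t+1/c,x+1)=U(t,x)$, $U(t,-\infty)=1$ and $U(t,+\infty)=0$. The least speed of such a front is $c^*$ \cite{BH,BHN}. The front $U_{c^*}$ with this speed is increasing in $t$ and unique up to translation in $t$ \cite{H,HR}.\footnote{These facts enter only Theorem~\ref{th2}, whose statement presupposes them, and we take them as known just as \cite{HNRR2} does. The papers \cite{H,HR} work with $f'$ H\"older continuous near $0$. None of our own arguments needs this.}

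\subsubsection*{The main results}

Throughout the paper we write
\[
X(t)=c^*t-\frac{3}{2\lambda^*}\log t .
\]
Our purpose is to give a short proof of the following result, which is Theorem~1.1 of \cite{HNRR2}.

\begin{thm}\label{th1}
For every $\eps>0$ there are constants $s(\eps)$ and $L(\eps)$ such that, for all $t>s(\eps)$,
\[
u(t,x)\ge1-\eps\ \hbox{ if }\ 0\le x\le X(t)-L(\eps),\qquad
u(t,x)<\eps\ \hbox{ if }\ x\ge X(t)+L(\eps).
\]
\end{thm}

Here is the idea. After the critical exponential is factored out, the linearization of (\ref{kpp}) at $0$ is a diffusion equation with a periodic drift. We add a periodic function of $x$ to the space variable $x-X(t)$, and another one to the \emph{time} variable. In the resulting coordinates $(S,R)$, with $R$ suitably scaled, the equation is the heat equation up to small terms. Set $Z=R/\sqrt S$. The dipole $S^{-1}Ze^{-Z^2/4}$ solves it with an error of order $t^{-5/2}$, which accounts for both the periodic coefficients and the logarithmic shift. This error is dominated, on the whole line, by the effect of a single sign-changing supersolution,
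\[
S^{-3/2}\Big(\frac1{(1+Z^2)^2}-KZ^2e^{-Z^2/4}\Big),\qquad K\hbox{ large}.
\]
We add a multiple of it to the dipole for the upper bound, and subtract it for the lower bound. Near $X(t)$ it has size $t^{-3/2}$, like the dipole, so it costs only a bounded shift. It is positive at $Z=0$ and for large $Z$, and this gives both barriers the signs needed for the comparison with $u$.

The barriers also give sharp bounds on the tail of $u$. For completeness, we deduce from them Theorem~1.2 of \cite{HNRR2}. Here $[x]$ is the integer part of $x$.

\begin{thm}\label{th2}
There is a bounded function $\xi:(0,+\infty)\to\R$ such that
\begin{equation}\label{conv}
\sup_{x\ge0}\big|u(t,x)-U_{c^*}\big(X(t)/c^*+\xi(t),x\big)\big|\to0\quad\hbox{as }t\to+\infty .
\end{equation}
Moreover, suppose that $t_n\to+\infty$, $x_n\ge0$, $u(t_n,x_n)=m\in(0,1)$ and $x_n-[x_n]\to x_\infty$. Then $u(t+t_n,x+[x_n])\to U_{c^*}(t+\tau,x)$ locally uniformly in $\R^2$, where $\tau$ is determined by $U_{c^*}(\tau,x_\infty)=m$.
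\end{thm}

\subsection*{Connection to earlier proofs}

The proof of Theorem~\ref{th1} in \cite{HNRR2} rests on sharp estimates for two linear Dirichlet problems in moving half-lines. These require weighted Nash inequalities, Gaussian bounds for periodic operators, several auxiliary entire solutions and a four-term multiple-scale expansion. The lower bound also uses the exact decay of the critical pulsating front. Shabani \cite{Sh} extended that method to higher dimensions. Lubetzky, Thornett and Zeitouni \cite{LTZ} obtained finer results by probabilistic means for the equation of branching Brownian motion. Discrete periodic media are studied in \cite{Hu,HW}. The proof of Theorem~\ref{th1} below uses only (\ref{evp})--(\ref{crit}), the maximum principle, and the hair-trigger effect for the homogeneous equation \cite{AW}.

Several ingredients are borrowed. The factorization (\ref{conj}), the corrector $\chi$ and the dipole with an effective diffusivity all appear in \cite{HNRR2}. The approximate solution in Proposition~7.2 there is the closest precedent for our barriers. It is controlled only within distance $O(\sqrt t)$ of the front, which is why separate estimates are needed at the edge of that region. For constant coefficients, explicit barriers for logarithmic shifts were built in \cite{AGX,Al,G}, and self-similar profiles with algebraic tails are used in \cite{AGX} for slowly decaying data. Absorbing errors with a small strict supersolution goes back to \cite{FM}, and is applied to KPP fronts in \cite{BFRZ,NRR}. Correctors are standard in homogenization \cite{BLP}. It is also classical to absorb the nonlinear term with a faster exponential. What we add is the corrected time $S$ together with the supersolution displayed above, which make the barriers valid on the entire half-line $x\ge X(t)$.

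Sections~\ref{s:low} and~\ref{s:up} deduce the two halves of Theorem~\ref{th1} from the existence of the barriers. Section~\ref{s:bar} constructs them. Theorem~\ref{th2} is proved in Section~\ref{s:conv}.

\section{The lower bound}\label{s:low}

\subsubsection*{The lower barrier}

Let
\[
y=x-X(t),\qquad\Omega_T=\{(t,x):\ t\ge T,\ y\ge0\},\qquad\cP w=w_t-w_{xx}-g(x)w .
\]
By (\ref{f1}) and (\ref{f2}),
\begin{equation}\label{Pu}
-g_2Mu^{1+\alpha}\le\cP u\le0 .
\end{equation}
We use the maximum principle in the following standard form: if $w\in C^{1,2}(\Omega_T)$ is bounded, $w\le0$ on $\partial\Omega_T$, and $\cP w\le0$ wherever $w>0$, then $w\le0$ in $\Omega_T$. The letters $k$ and $C$ denote positive constants, independent of $(t,x)$, whose values may change.

\begin{prop}\label{p:low}
There are $T\ge1$, $k,C>0$ and a bounded function $\underline w\in C^{1,2}(\Omega_T)$ such that
\begin{itemize}
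\item[\rm(i)] $\cP\underline w\le-k|\underline w|^{1+\alpha}$ in $\Omega_T$;
\item[\rm(ii)] $\underline w\le0$ on $\partial\Omega_T$ outside a compact set;
\item[\rm(iii)] $\underline w\ge(ky-C)e^{-\lambda^*y}$ for $t\ge T$ and $0\le y\le\sqrt t$.
\end{itemize}
\end{prop}

The proof is in Section~\ref{s:bar}. Since $u$ is positive and continuous, (ii) allows us to choose $\delta>0$ so small that $\delta\underline w\le u$ on $\partial\Omega_T$ and $g_2M\delta^\alpha\le k$. Wherever $\delta\underline w>u$, (i) and (\ref{Pu}) give
\[
\cP(\delta\underline w-u)\le-k\delta\underline w^{1+\alpha}+g_2M(\delta\underline w)^{1+\alpha}\le0 .
\]
Thus $u\ge\delta\underline w$ in $\Omega_T$, and by (iii),
\begin{equation}\label{low}
u(t,X(t)+y)\ge\delta(ky-C)e^{-\lambda^*y}\qquad\hbox{for }t\ge T,\ 0\le y\le\sqrt t .
\end{equation}

\subsubsection*{From a bound at the front to the bound behind it}

By (\ref{low}), there are $y_0>0$, $\eta\in(0,1)$ and $T_1\ge T$, with $X(T_1)\ge0$, such that $u(s,x)\ge\eta$ whenever $s\ge T_1$ and $|x-X(s)-y_0|\le1$. Let $V$ solve
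\[
V_t=V_{xx}+g_1f(V),\qquad V(0,x)=\eta\max(1-|x|,0).
\]
This equation is translation invariant and $u$ is a supersolution of it. Therefore
\begin{equation}\label{uV}
u(t,x)\ge V\big(t-s,\,x-X(s)-y_0\big)\qquad\hbox{for }t\ge s\ge T_1,\ x\in\R .
\end{equation}
The hair-trigger effect \cite{AW} states that, as $f>0$ in $(0,1)$ and $f'(0)>0$, every nonzero solution $0\le V\le1$ of this equation tends to $1$ locally uniformly as $t\to+\infty$. Put $\ell=X(T_1)+y_0$, and choose $\tau_\eps>0$ so that $V(t,x)\ge1-\eps$ for $t\ge\tau_\eps$ and $|x|\le\ell$.

Let $t\ge T_1+\tau_\eps$ and $0\le x\le X(t)-c^*\tau_\eps$, so that $x\le X(t-\tau_\eps)$. If $x\le\ell$, take $s=T_1$. Otherwise, the intermediate value theorem gives $s\in[T_1,t-\tau_\eps]$ with $X(s)+y_0=x$. In both cases (\ref{uV}) yields $u(t,x)\ge1-\eps$. This is the lower bound in Theorem~\ref{th1}.

\section{The upper bound}\label{s:up}

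The upper barrier, also constructed in Section~\ref{s:bar}, has the following properties.

\begin{prop}\label{p:up}
There are $T\ge1$, $k,C>0$ and $\overline w\in C^{1,2}(\Omega_T)$ such that, in $\Omega_T$,
\[
\cP\overline w\ge0,\qquad k(1+y)^{-4}e^{-\lambda^*y}\le\overline w\le C(1+y)e^{-\lambda^*y}.
\]
\end{prop}

On the curve $y=0$ we have $\overline w\ge k$ and $u\le1$. At time $T$, the inequality $u_t\le u_{xx}+g_2u$ gives
\[
u(T,x)\le\frac{e^{g_2T}}{\sqrt{4\pi T}}\int_\R e^{-(x-x')^2/(4T)}u_0(x')\,dx' .
\]
As $u_0$ has compact support, the right side decays faster than any exponential. Hence $u\le N\overline w$ on $\partial\Omega_T$ for some constant $N>0$. By (\ref{Pu}) and the maximum principle, $u\le N\overline w$ in $\Omega_T$, so
\begin{equation}\label{up}
u(t,X(t)+y)\le NC(1+y)e^{-\lambda^*y}\qquad\hbox{for }t\ge T,\ y\ge0 .
\end{equation}
This implies the upper bound in Theorem~\ref{th1}.

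\section{Proof of Propositions \ref{p:low} and \ref{p:up}}\label{s:bar}

\subsubsection*{The corrected coordinates}

From now on $\psi=\psi(x,\lambda^*)$. Set $\phi(x)=e^{-\lambda^*x}\psi$ and $\kappa=2\phi'/\phi$. The function $\kappa$ is periodic. By (\ref{evp}) and (\ref{crit}), $\cP$ annihilates $e^{c^*\lambda^*t}\phi=t^{3/2}e^{-\lambda^*y}\psi$. Thus, for any function $p$,
\begin{equation}\label{conj}
\cP\big(t^{3/2}e^{-\lambda^*y}\psi\,p\big)=t^{3/2}e^{-\lambda^*y}\psi\,\cL p,\qquad
\cL p:=p_t-p_{xx}-\kappa(x)p_x .
\end{equation}

\begin{lem}\label{l:coord}
There are constants $D,\omega,a_0>0$ and nonnegative $1$-periodic functions $\chi,\theta\in C^2(\R)$ such that
\[
R=\frac{y+\chi(x)}{\sqrt D},\qquad S=t+\theta(x)
\]
satisfy $\cL R=\omega/t$ and $\cL S=R_x^2\ge a_0$.
\end{lem}

\begin{proof}
For every $\lambda>0$ we have $\cP\big(e^{-\lambda x+\gamma(\lambda)t}\psi(x,\lambda)\big)=0$. Differentiating in $\lambda$ at $\lambda^*$, and using (\ref{crit}) and (\ref{conj}), we get
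\[
\cL(x-c^*t+\chi)=0,\qquad\chi=-\frac{\partial_\lambda\psi(\cdot,\lambda^*)}{\psi}+\hbox{const}.
\]
We choose the constant so that $\chi\ge0$. It follows that $\cL R=\omega/t$ with $\omega=3/(2\lambda^*\sqrt D)$, and that $h=1+\chi'$ solves $h'+\kappa h=-c^*$.

For any continuous periodic function $b$, the equation $q'+\kappa q=-b$ has exactly one periodic solution, namely
\[
Q[b](x)=\frac1{\phi(x)^2}\int_x^{+\infty}\phi(x')^2\,b(x')\,dx' .
\]
Indeed, $Q[b]$ is periodic because $\phi(x+1)=e^{-\lambda^*}\phi(x)$, and any other solution differs from it by a multiple of the unbounded function $\phi^{-2}$. In particular, $h=c^*Q[1]>0$. Now set
\[
D=\int_0^1Q[h^2]\,dx\Big/\int_0^1Q[1]\,dx>0 .
\]
Then $Q[h^2/D-1]$ has mean zero, so it has a periodic primitive $\theta\ge0$. Finally,
\[
\cL S=1-\theta''-\kappa\theta'=h^2/D=R_x^2 ,
\]
and this function is positive, continuous and periodic.
\end{proof}

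For any smooth function $H(s,r)$, the chain rule and Lemma~\ref{l:coord} give
\begin{equation}\label{chain}
\cL\big[H(S,R)\big]=R_x^2\,(H_s-H_{rr})+\frac\omega t\,H_r-2\theta'R_x\,H_{sr}-(\theta')^2H_{ss}.
\end{equation}
For self-similar $H$, the last three terms are of lower order. To state this, set
\[
Z=\frac R{\sqrt S},\qquad\rho(z)=\frac1{(1+z^2)^2}.
\]

\begin{lem}\label{l:self}
Let $\nu>0$, and let $\Phi$ be a smooth function with $|\Phi|+(1+|z|)|\Phi'|+(1+z^2)|\Phi''|\le C\rho$ on $\R$. Then, uniformly for $t\ge1$ and $x\in\R$,
\[
\cL\big[S^{-\nu}\Phi(Z)\big]=R_x^2\,S^{-\nu-1}\Big(-\Phi''(Z)-\frac Z2\Phi'(Z)-\nu\Phi(Z)\Big)+O\big(S^{-\nu-3/2}\rho(Z)\big).
\]
\end{lem}

\begin{proof}
Apply (\ref{chain}) to $H=s^{-\nu}\Phi(z)$, where $z=r/\sqrt s$. The term $R_x^2(H_s-H_{rr})$ is the main term above. The remaining derivatives are
\begin{gather*}
H_r=s^{-\nu-1/2}\Phi',\qquad
H_{sr}=-s^{-\nu-3/2}\Big(\big(\nu+\tfrac12\big)\Phi'+\frac z2\Phi''\Big),\\
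H_{ss}=s^{-\nu-2}\Big(\nu(\nu+1)\Phi+\big(\nu+\tfrac34\big)z\Phi'+\frac{z^2}4\Phi''\Big).
\end{gather*}
The claim follows, since $\theta'$ and $R_x$ are bounded and $1\le t\le S\le Ct$.
\end{proof}

\subsubsection*{The dipole and its correction}

Lemma~\ref{l:self} applies to the two profiles
\[
G(z)=ze^{-z^2/4},\qquad F(z)=\rho(z)-Kz^2e^{-z^2/4}.
\]
Direct differentiation gives $-G''-\frac z2G'-G=0$ and
\begin{equation}\label{F}
-F''-\frac z2F'-\frac32F=\Big(\frac12+\frac{2-22z^2}{(1+z^2)^2}\Big)\rho(z)+2Ke^{-z^2/4}.
\end{equation}
The coefficient of $\rho$ is at least $1/4$ for $|z|\ge10$. We can therefore fix $K>0$ so large that (\ref{F}) is at least $\rho/4$ on all of $\R$. By Lemma~\ref{l:self}, with $\nu=1$ and $\nu=3/2$, there are $C_0>0$ and $T_0\ge1$ such that
\begin{equation}\label{key}
\big|\cL[S^{-1}G(Z)]\big|\le C_0S^{-5/2}\rho(Z),\qquad
\cL[S^{-3/2}F(Z)]\ge\frac{a_0}8S^{-5/2}\rho(Z)
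\end{equation}
for all $t\ge T_0$ and $x\in\R$. Fix a constant $A$ with $A\ge8C_0/a_0$ and $A>1+\max\chi/\sqrt D$, and define
\begin{equation}\label{wpm}
\begin{aligned}
w_\pm&=t^{3/2}e^{-\lambda^*y}\psi\,\big(S^{-1}G(Z)\pm AS^{-3/2}F(Z)\big)\\
&=e^{-\lambda^*y}\psi\,(t/S)^{3/2}\big(Re^{-Z^2/4}\pm AF(Z)\big).
\end{aligned}
\end{equation}
In $\Omega_{T_0}$ we have
\begin{equation}\label{sizes}
y/\sqrt D\le R\le C(1+y),\qquad0\le Z\le R,\qquad k\le t/S\le1,\qquad k\le\psi\le C .
\end{equation}
Since $F$ is bounded, (\ref{conj}), (\ref{key}) and (\ref{sizes}) show that
\begin{equation}\label{signs}
\cP w_-\le0\le\cP w_+,\qquad|w_\pm|\le C(1+y)e^{-\lambda^*y}\qquad\hbox{in }\Omega_{T_0}.
\end{equation}

\subsubsection*{Proof of Proposition \ref{p:up}}

We take $\overline w=w_+$. By (\ref{signs}), only the lower bound on $w_+$ remains to be checked. Choose $z_0>0$ so that $F\ge\rho/2$ on $[z_0,+\infty)$, and let $T=\max(T_0,(AKz_0)^2)$. Then, in $\Omega_T$,
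\[
Re^{-Z^2/4}+AF(Z)\ge\frac A2\rho(Z).
\]
For $Z\ge z_0$ this holds because $R\ge0$. For $0\le Z\le z_0$, the left side equals
\[
A\rho(Z)+Z\big(\sqrt S-AKZ\big)e^{-Z^2/4},
\]
and $\sqrt S\ge AKz_0$. It remains to note that $\rho(Z)\ge k(1+y)^{-4}$ by (\ref{sizes}).\qed

\subsubsection*{Proof of Proposition \ref{p:low}}

We take $T=T_0$, $\beta=\alpha\lambda^*\sqrt D/2$, and
\[
\underline w=w_-+e^{-\lambda^*y}\psi\,e^{-\beta R}.
\]
By (\ref{signs}), $|\underline w|\le C(1+y)e^{-\lambda^*y}$ in $\Omega_T$. Thus $\underline w$ is bounded, and $|\underline w|^{1+\alpha}\le Ce^{-(1+\alpha/2)\lambda^*y}$. Lemma~\ref{l:coord} gives
\[
\cL\big[t^{-3/2}e^{-\beta R}\big]=-\Big(\frac3{2t}+\frac{\beta\omega}t+\beta^2R_x^2\Big)t^{-3/2}e^{-\beta R}.
\]
Together with (\ref{conj}) and (\ref{signs}), this yields
\[
\cP\underline w\le-\beta^2a_0\,\psi\,e^{-\lambda^*y-\beta R}\le-ke^{-(1+\alpha/2)\lambda^*y},
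\]
which proves (i).

Next, write $\underline w=e^{-\lambda^*y}\psi\,\Lambda$, where
\[
\Lambda=(t/S)^{3/2}\big(Re^{-Z^2/4}-AF(Z)\big)+e^{-\beta R}.
\]
As $t\to+\infty$ along $y=0$, we have $R=\chi/\sqrt D$, $Z\to0$ and $t/S\to1$. Since $F(0)=1$, it follows that $\limsup\Lambda\le\max\chi/\sqrt D-A+1<0$. As $x\to+\infty$ along $t=T$, the function $S$ stays bounded and $Z\to+\infty$. Then $F(Z)\sim Z^{-4}$, while $Re^{-Z^2/4}$ and $e^{-\beta R}$ are exponentially small in $Z$, so again $\Lambda<0$ eventually. This proves (ii).

Finally, $Z$ is bounded in the region $0\le y\le\sqrt t$. Since $F\le1$, (\ref{sizes}) gives $\Lambda\ge ky-A$ there, and (iii) follows.\qed

\medskip
This completes the proof of Theorem~\ref{th1}.

\section{Proof of Theorem \ref{th2}}\label{s:conv}

We follow the plan of \cite[Section~8]{HNRR2}, with a shortened form of the sliding argument given there. Write $\zeta=x-c^*t$, $\zeta_+=\max(\zeta,0)$ and $E(\zeta)=(1+\zeta_+)e^{-\lambda^*\zeta_+}$.

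Let $t_n\to+\infty$, and let $j_n$ be integers such that $j_n-X(t_n)$ is bounded. By parabolic estimates, a subsequence of $u(t+t_n,x+j_n)$ converges locally uniformly to a solution $0\le v\le1$ of $v_t=v_{xx}+gf(v)$ in $\R^2$. This limit satisfies
\begin{equation}\label{class}
C^{-1}E(\zeta)\le v\le CE(\zeta)\ \hbox{ in }\R^2,\qquad v\to1\ \hbox{ uniformly as }\zeta\to-\infty .
\end{equation}
To see this, note that $x+j_n-X(t+t_n)=\zeta+j_n-X(t_n)+o(1)$ for fixed $(t,x)$. For large positive $\zeta$, use (\ref{low}) and (\ref{up}). For large negative $\zeta$, use Theorem~\ref{th1}. For bounded $\zeta$, use (\ref{uV}) with $s=t-1$ and the positivity of $V(1,\cdot)$.

\begin{lem}\label{l:liou}
If $0\le v\le1$ solves $v_t=v_{xx}+gf(v)$ in $\R^2$ and satisfies {\rm(\ref{class})}, then $v(t+1/c^*,x+1)=v(t,x)$.
\end{lem}

We first finish the proof of the theorem. By the lemma, each limit $v$ is a pulsating front of speed $c^*$, so $v=U_{c^*}(\cdot+\tau,\cdot)$ for some $\tau$.

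Take $j_n=[X(t_n)]$ and $L=L(1/3)$. Theorem~\ref{th1} gives $U_{c^*}(\tau,-L)\ge2/3$ and $U_{c^*}(\tau,L+1)\le1/3$. Since $U_{c^*}(-\infty,x)=0$ and $U_{c^*}(+\infty,x)=1$, it follows that $|\tau|\le C_1$, with $C_1$ independent of the sequence. Along the subsequence,
\[
\sup_{x\ge0}\big|u(t_n,x)-U_{c^*}(\tau,x-j_n)\big|\to0 .
\]
Indeed, the convergence is uniform for bounded $x-j_n$, and Theorem~\ref{th1} controls both tails. Now $U_{c^*}(\tau,x-j_n)=U_{c^*}(X(t_n)/c^*+\xi_n,x)$ with $|\xi_n|\le C_1+1/c^*$. As the sequence $t_n$ was arbitrary,
\[
\inf_{|\xi|\le C_1+1/c^*}\ \sup_{x\ge0}\big|u(t,x)-U_{c^*}(X(t)/c^*+\xi,x)\big|\to0\quad\hbox{as }t\to+\infty,
\]
which gives (\ref{conv}). For the second assertion take $j_n=[x_n]$, so that $j_n-X(t_n)$ is bounded by Theorem~\ref{th1}. Every limit has $U_{c^*}(\tau,x_\infty)=m$. This determines $\tau$, so the whole sequence converges.\qed

\begin{proof}[Proof of Lemma~\ref{l:liou}]
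Choose $\delta,\mu,B>0$ so that $gf'\le-\mu$ on $[1-\delta,1]$ and $v\ge1-\delta$ for $\zeta\le-B$. The number $\bar v=\sup_{\zeta\ge-B}v$ is less than $1$. Otherwise, a limit of translates of $v$ would take the value $1$ and tend to $0$ as $x\to+\infty$, contrary to the strong maximum principle.

Fix $\sigma\in\{-1,1\}$. For $\xi\ge0$, let $v^\xi(t,x)=v(t+\sigma/c^*+\xi,x+\sigma)$. This shift replaces $\zeta$ by $\zeta-c^*\xi$. We first observe that
\begin{equation}\label{half}
\hbox{if }v^\xi\ge v\hbox{ for }\zeta\ge-B,\hbox{ then }v^\xi\ge v\hbox{ in }\R^2 .
\end{equation}
Indeed, $d=v-v^\xi$ can then be positive only where both functions lie in $[1-\delta,1]$, and there $d_t-d_{xx}\le-\mu d$. Hence $d\le e^{-\mu(t-t_0)}$ for $t\ge t_0$, and we let $t_0\to-\infty$.

The hypothesis of (\ref{half}) holds for large $\xi$. To check it, choose $B'>0$ with $v\ge\bar v$ for $\zeta\le-B'$. If $-B\le\zeta\le c^*\xi-B'$, then $v^\xi\ge\bar v\ge v$. If $\zeta>c^*\xi-B'$ and $\xi$ is large, then
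\[
\frac{v^\xi}v\ge\frac{E(\zeta-c^*\xi)}{C^2E(\zeta)}\ge\frac{e^{\lambda^*(c^*\xi-B')}}{C^2(1+c^*\xi)}\ge1 .
\]

Let $\xi_*$ be the least $\xi\ge0$ such that $v^\xi\ge v$ in $\R^2$, and suppose that $\xi_*>0$. By (\ref{half}), there are $\xi_n\uparrow\xi_*$ and points $(t_n,x_n)$, with $\zeta_n=x_n-c^*t_n\ge-B$, at which $v^{\xi_n}<v$. Set
\[
\eta_n=v(t_n,x_n),\qquad W_n(t,x)=v(t+t_n,x+[x_n])/\eta_n .
\]
The functions $W_n$ are locally uniformly bounded, by (\ref{class}) and because $\log E$ is Lipschitz. Along a subsequence, $\eta_n\to\eta\in[0,\bar v]$, $x_n-[x_n]\to\bar x$, and $W_n\to W$ locally uniformly. The limit solves $W_t=W_{xx}+gf(\eta W)/\eta$, where the last term means $gW$ if $\eta=0$. Moreover, $W^{\xi_*}\ge W$, and both sides equal $1$ at $(0,\bar x)$. The strong maximum principle gives $W^{\xi_*}=W$ for $t\le0$. Consequently, $W=1$ at the points
\[
(0,\bar x)+j\,(\sigma/c^*+\xi_*,\,\sigma),
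\]
either for all integers $j\ge0$ or for all integers $j\le0$. At these points $\zeta=\bar x-jc^*\xi_*$ is unbounded.

This is impossible. If $\eta>0$, then $\zeta_n$ is bounded, so $W\to0$ as $\zeta\to+\infty$ and $W\to1/\eta>1$ as $\zeta\to-\infty$. If $\eta=0$, then $\zeta_n\to+\infty$, and (\ref{class}) places $W$ between two positive multiples of $e^{-\lambda^*\zeta}$.

Therefore $\xi_*=0$, that is, $v(t+\sigma/c^*,x+\sigma)\ge v(t,x)$ in $\R^2$. The two choices of $\sigma$ together give the claimed equality.
\end{proof}

\end{document}
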